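\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\dH}{\,d\mathcal H^{n-1}}

\begin{document}

\title[The optimal Robin coefficient for the $p$-Laplacian]{An elementary construction of the optimal Robin coefficient for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Pietra, Gavitone and Kova\v{r}\'ik proved that exactly one nonnegative Robin coefficient of given mass maximizes the first eigenvalue of the $p$-Laplacian, and they expressed it through an auxiliary Dirichlet problem. We give a short proof, in which the mass is written as a maximum of affine functions of the eigenvalue. The proof uses only basic facts on Sobolev spaces and is valid on every bounded Lipschitz domain.
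\end{abstract}

\maketitle

{\bf Keywords:} Robin eigenvalue, $p$-Laplacian, optimal coefficient, Picone inequality

{\bf MSC 2020:} 35P15 (35P30, 35J92)

\section{\bf Introduction}

In the classical extremal problems for first eigenvalues, such as the Faber--Krahn inequality and its Robin counterpart \cite{dan}, the unknown is the domain. One may instead fix a bounded domain $\Omega\subset\R^n$ and an exponent $1<p<\infty$, and regard
\begin{equation}\label{ell}
\ell_1(\sigma,\Omega)=\inf_{0\ne w\in W^{1,p}(\Omega)}
\frac{\int_\Omega|\nabla w|^p\,dx+\int_{\de\Omega}\sigma|w|^p\dH}{\int_\Omega|w|^p\,dx}
\end{equation}
as a function of a coefficient $\sigma\ge0$ with prescribed mass $\int_{\de\Omega}\sigma\dH=m$.

For $p=2$ the maximizing coefficient was constructed from the Dirichlet resolvent in \cite{kov}; see \cite{cu} for earlier related work and \cite{ek} for negative masses. For general $p$ and $C^{1,\varepsilon}$ domains, the main theorem of Della Pietra, Gavitone and Kova\v{r}\'ik \cite[Thm.~3.1]{dgk} states that the maximizer exists, is unique, and is the boundary flux of the solution of an auxiliary Dirichlet problem. The maximal eigenvalue is $F^{-1}(m)$, where $F$ is defined through the same problem.

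Most of the work in their proof goes into inverting $F$. Monotonicity comes from a comparison argument. Divergence at the first Dirichlet eigenvalue comes from sub- and supersolutions, a nonexistence theorem, and a blow-up analysis with uniform H\"older estimates. The proof also relies on the theory of D\'iaz and Sa\'a \cite{ds}, on boundary regularity, on Hopf's lemma and on Harnack's inequality.

Here we prove the whole statement, for Lipschitz domains, without these tools; see Theorem \ref{main}. The key observation is the formula
\begin{equation}\label{key}
F(\xi)=\max_{w\in 1+W_0^{1,p}(\Omega)}\Big(\xi\int_\Omega|w|^p\,dx-\int_\Omega|\nabla w|^p\,dx\Big).
\end{equation}
It shows at once that $F$ is convex and increasing, and an explicit test function shows that $F$ diverges. A single use of Picone's inequality gives both the uniqueness for the auxiliary problem and the lower bound for the eigenvalue.

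The auxiliary problem is taken from \cite{kov,dgk}, and so is the idea of deducing optimality and uniqueness from an eigenfunction which is constant on $\de\Omega$. Picone's inequality for the $p$-Laplacian is found in \cite{ah}, and in a symmetric form in \cite{ds}. Its use for Robin eigenvalues is standard, see e.g.~\cite[Sec.~3]{lw}. We prove everything that we need from these papers.

Section \ref{sec-prelim} contains the notation and a Green formula, which takes the place of boundary regularity. The theorem is proved in Section \ref{sec-sup}. For completeness, the independent Section \ref{sec-inf} recovers the companion theorems of \cite{dgk} on the infimum.

\section{\bf Notation and preliminaries}\label{sec-prelim}

From now on $\Omega$ is a bounded Lipschitz domain with outer normal $\nu$. We write $p'=p/(p-1)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and we omit $dx$ and $d\mathcal H^{n-1}$ from integrals. For $m>0$ let
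\begin{gather*}
\Sigma_m=\Big\{\sigma\in L^1(\de\Omega):\ \sigma\ge0,\ \int_{\de\Omega}\sigma=m\Big\},\\
\Lambda(m,\Omega)=\sup_{\sigma\in\Sigma_m}\ell_1(\sigma,\Omega),\qquad
\lambda(m,\Omega)=\inf_{\sigma\in\Sigma_m}\ell_1(\sigma,\Omega).
\end{gather*}
The first Dirichlet eigenvalue $\Lambda_1^D>0$ is the infimum of $\|\nabla w\|_p^p/\|w\|_p^p$ on $W_0^{1,p}(\Omega)\setminus\{0\}$. By Rellich's theorem it is attained at some $\phi\ge0$.

As usual, the conormal derivative of a weak solution is defined by Green's formula. We need to know that it is a function, and that it has a sign.

\begin{prop}\label{green}
Let $0\le v\in W_0^{1,p}(\Omega)$ be a weak solution of $-\Delta_pv=f$, where $0\le f\in L^{p'}(\Omega)$. There is a unique $\sigma\in L^{p'}(\de\Omega)$, denoted by $-|\nabla v|^{p-2}\frac{\de v}{\de\nu}$, such that
\begin{equation}\label{eq-green}
\int_\Omega|\nabla v|^{p-2}\nabla v\cdot\nabla\varphi+\int_{\de\Omega}\sigma\varphi=\int_\Omega f\varphi
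\qquad\forall\,\varphi\in W^{1,p}(\Omega).
\end{equation}
Moreover, $\sigma\ge0$.
\end{prop}

\begin{rem}\label{classical}
In the setting of \cite{dgk}, the boundary is $C^{1,\varepsilon}$ and $f\le C(1+v^{p-1})$. Then $v$ is bounded \cite[Ch.~4, \S7]{lu}, and hence belongs to $C^1(\overline\Omega)$ \cite[Thm.~1]{lie}. The divergence theorem gives \eqref{eq-green} with the pointwise value of $-|\nabla v|^{p-2}\frac{\de v}{\de\nu}$, which is nonnegative because $v\ge0$. Thus our notation agrees with that of \cite{dgk}. A reader who accepts these regularity results, and needs only that setting, may go directly to Section \ref{sec-sup}. We do not otherwise use them.
\end{rem}

Proposition \ref{green} is an estimate of Rellich type; compare \cite[Ch.~5]{nec} for $p=2$ and \cite{ln} for $p$-harmonic functions. We prove it by shifting $v$ across the boundary, in the spirit of \cite{sav}.

\begin{proof}[Proof of Proposition \ref{green}]
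Let $d$ be the signed distance to $\de\Omega$, positive in $\Omega$, and let $S_t=\{0<d<t\}$ for small $t>0$. By the cone property, $\de\Omega$ is covered by finitely many balls $B_i$ near which $d(x+se_i)\le d(x)-s$ for small $s\ge0$. Here $e_i$ is a fixed vector along the axis of the local Lipschitz graph. Set $X=\sum\chi_ie_i$, where $0\le\chi_i\in C_c^\infty(B_i)$ and $\sum\chi_i=1$ near $\de\Omega$. Then
\begin{equation}\label{geom}
x+tX(x)\notin\Omega\quad\forall\,x\in S_t,\qquad\quad
\limsup_{t\to0}\frac1t\int_{S_t}|\varphi|^p\le C\int_{\de\Omega}|\varphi|^p\quad\forall\,\varphi\in C(\overline\Omega).
\end{equation}
The first claim follows by making the steps $t\chi_i(x)e_i$ one after another, and the second from Fubini's theorem along $e_i$.

Put $A=|\nabla v|^{p-2}\nabla v$, extend $v$ by zero, and let $v_t(x)=v(x+tX(x))$ for $x\in\Omega$. This function vanishes on $S_t$, so it lies in $W_0^{1,p}(\Omega)$. A change of variables gives $\|\nabla v_t\|_p^p\le\|\nabla v\|_p^p+Ct$, and integration along segments gives $\|v-v_t\|_p\le Ct$. Testing the equation with $v-v_t$ and using Young's inequality, we get
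\[
\int_\Omega|\nabla v|^p=\int_{\Omega\setminus S_t}A\cdot\nabla v_t+\int_\Omega f(v-v_t)
\le\frac1{p'}\int_{\Omega\setminus S_t}|\nabla v|^p+\frac1p\int_\Omega|\nabla v|^p+Ct .
\]
Hence $\int_{S_t}|\nabla v|^p\le Ct$.

The functional $L(\varphi)=\int_\Omega(f\varphi-A\cdot\nabla\varphi)$ vanishes on $W_0^{1,p}(\Omega)$, so it depends only on the trace of $\varphi$. For $\varphi\in C^1(\overline\Omega)$, H\"older's inequality and \eqref{geom} therefore give, as $t\to0$,
\[
|L(\varphi)|=\big|L\big(\varphi\,(1-d/t)^+\big)\big|
\le\frac1t\int_{S_t}|\nabla v|^{p-1}|\varphi|+o(1)\le C\|\varphi\|_{L^p(\de\Omega)}+o(1).
\]
By Riesz's theorem and density, \eqref{eq-green} holds with a unique $\sigma\in L^{p'}(\de\Omega)$. Finally, for $\varphi\ge0$,
\[
L(\varphi)=L\big((\varphi-kv)^+\big)\ge-\int_{\{\varphi>kv\}}A\cdot\nabla\varphi\ \longrightarrow\ 0
\qquad\text{as }k\to\infty,
\]
because $A=0$ a.e.~on $\{v=0\}$. Thus $\sigma\ge0$.
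\end{proof}

\section{\bf Optimizing $\ell_1(\sigma,\Omega)$ over $\sigma$: the supremum}\label{sec-sup}

For $\xi\in\,]0,\Lambda_1^D[$ we consider nonnegative weak solutions of
\begin{equation}\label{aux}
-\Delta_pu=\big(\xi^{\frac1{p-1}}u+1\big)^{p-1}\ \text{ in }\Omega,\qquad u\in W_0^{1,p}(\Omega).
\end{equation}
Set
\[
K=1+W_0^{1,p}(\Omega),\qquad E_\xi[w]=\|\nabla w\|_p^p-\xi\|w\|_p^p .
\]
In terms of $U=\xi^{\frac1{p-1}}u+1$, the problem reads
\begin{equation}\label{auxU}
-\Delta_pU=\xi U^{p-1}\ \text{ in }\Omega,\qquad U\in K,\quad U\ge1.
\end{equation}
For any such $U$, Proposition \ref{green} with $v=U-1$ provides $\sigma_U=-\xi|\nabla u|^{p-2}\frac{\de u}{\de\nu}\ge0$ satisfying
\begin{equation}\label{weak}
\int_\Omega|\nabla U|^{p-2}\nabla U\cdot\nabla\varphi+\int_{\de\Omega}\sigma_U\,\varphi=\xi\int_\Omega U^{p-1}\varphi
\qquad\forall\,\varphi\in W^{1,p}(\Omega).
\end{equation}
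The choices $\varphi=1$ and $\varphi=U$ give
\begin{equation}\label{mass}
\int_{\de\Omega}\sigma_U=\xi\int_\Omega U^{p-1}=-E_\xi[U].
\end{equation}
We begin with Picone's inequality. Since $U\ge1$, division by $U$ causes no difficulty.

\begin{lemma}\label{picone}
If $U$ solves \eqref{auxU}, then
\begin{equation}\label{eq-picone}
E_\xi[w]+\int_{\de\Omega}\sigma_U|w|^p\ge0\qquad\forall\,w\in W^{1,p}(\Omega).
\end{equation}
If equality holds for some $w\in K$ with $w\ge1$, then $w=U$.
\end{lemma}

\begin{proof}
We may assume $w\ge0$. Put $b=(w/U)\nabla U$ and
\[
R(w)=|\nabla w|^p-|b|^p-p|b|^{p-2}b\cdot(\nabla w-b).
\]
By the strict convexity of $|\cdot|^p$, we have $R(w)\ge0$, with equality only where $\nabla w=b$. If $w$ is bounded, then $\varphi=w^p/U^{p-1}$ belongs to $W^{1,p}(\Omega)$, has trace $w^p$, and satisfies $|\nabla U|^{p-2}\nabla U\cdot\nabla\varphi=|\nabla w|^p-R(w)$. So \eqref{weak} becomes
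\[
E_\xi[w]+\int_{\de\Omega}\sigma_Uw^p=\int_\Omega R(w).
\]
For general $w$, apply this to $\min\{w,k\}$ and let $k\to\infty$. Monotone convergence in each integral on the left, and Fatou's lemma on the right, give the same relation with $\ge$. This proves \eqref{eq-picone}. In the stated case of equality we have $\nabla w=b$ a.e., so $\log w-\log U\in W_0^{1,p}(\Omega)$ has zero gradient, and $w=U$.
\end{proof}

\begin{lemma}\label{lemF}
For every $\xi\in\,]0,\Lambda_1^D[$, problem \eqref{aux} has exactly one nonnegative solution $u_\xi$. The function
\[
F(\xi)=\xi\int_\Omega\big(\xi^{\frac1{p-1}}u_\xi+1\big)^{p-1}
\]
satisfies \eqref{key} and is an increasing bijection of $]0,\Lambda_1^D[$ onto $]0,\infty[$.
\end{lemma}

\begin{proof}
For $w\in K$ we have $\|w\|_p\le|\Omega|^{1/p}+(\Lambda_1^D)^{-1/p}\|\nabla w\|_p$. Since $\xi<\Lambda_1^D$, the functional $E_\xi$ is coercive on $K$, and by Rellich's theorem it has a minimizer there. Replacing $w$ by $1+|w-1|$ does not increase $E_\xi$. Hence some minimizer is $\ge1$, and its Euler--Lagrange equation is \eqref{auxU}.

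Conversely, let $U$ be any solution of \eqref{auxU}. By Lemma \ref{picone} and \eqref{mass}, $E_\xi[w]>E_\xi[U]$ for every other $w\in K$ with $w\ge1$. So $U$ is the minimizer just found. This proves uniqueness, and \eqref{mass} gives $F(\xi)=-\min_KE_\xi$, which is \eqref{key}.

As a finite maximum of affine functions, $F$ is convex, hence continuous on $]0,\Lambda_1^D[$. It is positive, and \eqref{key} gives $F(\theta\xi)\le\theta F(\xi)$ for $0<\theta<1$. Thus $F$ is strictly increasing and $F(0^+)=0$. Finally, take $w=1+t\phi$ in \eqref{key}, where $t>0$ and $\phi\ge0$ is a Dirichlet minimizer. We obtain
\[
\lim_{\xi\uparrow\Lambda_1^D}F(\xi)\ \ge\ \Lambda_1^D\int_\Omega\big[(1+t\phi)^p-(t\phi)^p\big]
\ \ge\ p\,\Lambda_1^D\,t^{p-1}\int_\Omega\phi^{p-1}.
\]
Since $t$ is arbitrary, the limit is $+\infty$.
\end{proof}

We can now prove \cite[Thm.~3.1]{dgk}.

\begin{theo}\label{main}
Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $1<p<\infty$ and $m>0$. Set $\xi(m)=F^{-1}(m)$ and
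\[
\sigma_m=-\xi(m)\,|\nabla u_{\xi(m)}|^{p-2}\,\frac{\de u_{\xi(m)}}{\de\nu}.
\]
Then $\sigma_m\in\Sigma_m$ and
\[
\Lambda(m,\Omega)=\ell_1(\sigma_m,\Omega)=\xi(m).
\]
No other element of $\Sigma_m$ attains the supremum.
\end{theo}

\begin{proof}
Let $\xi=\xi(m)$ and let $U$ solve \eqref{auxU}, so that $\sigma_m=\sigma_U\ge0$. By \eqref{mass}, $\sigma_m\in\Sigma_m$ and $E_\xi[U]=-m$. Inequality \eqref{eq-picone} says that $\ell_1(\sigma_m,\Omega)\ge\xi$. On the other hand, $U=1$ on $\de\Omega$, so every $\sigma\in\Sigma_m$ satisfies
\[
E_\xi[U]+\int_{\de\Omega}\sigma U^p=-m+m=0,
\]
and therefore $\ell_1(\sigma,\Omega)\le\xi$. This proves the two equalities.

Suppose that $\sigma\in\Sigma_m$ and $\ell_1(\sigma,\Omega)=\xi$. For $\varphi\in C^1(\overline\Omega)$, the differentiable function
\[
t\mapsto E_\xi[U+t\varphi]+\int_{\de\Omega}\sigma|1+t\varphi|^p
\]
is nonnegative and vanishes at $t=0$. So its derivative vanishes there, which by \eqref{weak} means that $\int_{\de\Omega}(\sigma-\sigma_m)\varphi=0$. Hence $\sigma=\sigma_m$ a.e.~on $\de\Omega$.
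\end{proof}

\begin{rem}
Since $F$ is convex and strictly increasing, $m\mapsto\Lambda(m,\Omega)$ is concave. It increases from $0$ to $\Lambda_1^D$.
\end{rem}

\section{\bf Optimizing $\ell_1(\sigma,\Omega)$ over $\sigma$: the infimum}\label{sec-inf}

The next statement collects \cite[Prop.~4.1, Thms.~4.1 and 4.2]{dgk}. The concentration argument is the one used there. For $p>n$ we derive non-attainment from the Euler--Lagrange equation.

\begin{theo}
Let $m>0$. If $p\le n$, then $\lambda(m,\Omega)=0$. If $p>n$, then
\begin{equation}\label{dirac}
\lambda(m,\Omega)=\min\big\{\|\nabla w\|_p^p+m|w(x)|^p:\ x\in\de\Omega,\ w\in W^{1,p}(\Omega),\ \|w\|_p=1\big\}>0 .
\end{equation}
If $n\ge2$, no element of $\Sigma_m$ attains $\lambda(m,\Omega)$.
\end{theo}

\begin{proof}
For $w\in C(\overline\Omega)$, concentrating $\sigma$ near a point gives
\begin{equation}\label{conc}
\inf_{\sigma\in\Sigma_m}\int_{\de\Omega}\sigma|w|^p=m\min_{\de\Omega}|w|^p.
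\end{equation}

Let $p\le n$ and $x_0\in\de\Omega$. The Lipschitz functions $w_k=\min\{1,(2+k^{-1}\log|x-x_0|)^+\}$ vanish near $x_0$. They tend to $1$ in $W^{1,p}(\Omega)$, because $\|\nabla w_k\|_n^n\le Ck^{1-n}$. So $\lambda(m,\Omega)=0$. If $\ell_1(\sigma,\Omega)=0$ for some $\sigma\in\Sigma_m$, a subsequence of a normalized minimizing sequence would converge to a nonzero constant in $W^{1,p}(\Omega)$ and a.e.~on $\de\Omega$. Fatou's lemma would then give $m=0$.

Let $p>n$, so that $W^{1,p}(\Omega)$ embeds compactly in $C(\overline\Omega)$. Exchanging the infima over $\sigma$ and $w$ and using \eqref{conc}, we obtain the equality in \eqref{dirac}. The minimum exists by compactness, and it is positive because a nonzero constant does not vanish at $x$. Suppose that $\sigma\in\Sigma_m$ attains $\lambda(m,\Omega)$. Take a normalized minimizer $w\ge0$ of \eqref{ell}, and a minimum point $x$ of $w$ on $\de\Omega$. Then $(x,w)$ is also a minimizer in \eqref{dirac}. The two Euler--Lagrange equations show that the measures $\sigma w^{p-1}\mathcal H^{n-1}$ and $m\,w(x)^{p-1}\delta_x$ on $\de\Omega$ coincide, and that their mass is $\lambda(m,\Omega)\int_\Omega w^{p-1}>0$. This is impossible for $n\ge2$.
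\end{proof}

\end{document}
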